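\documentclass[twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tail}{\overline{\Pi}}
\newcommand{\hN}{\widehat{N}}
\newcommand{\dr}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{\normalsize\textbf{FLUCTUATIONS OF THE BOX-COUNT OF A SUBORDINATOR}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract}
Let $N(t,\delta)$ be the least number of intervals of length $\delta$ that cover the range of a subordinator up to time $t$. Barker \cite{bar} proved a central limit theorem (CLT) for $N(t,\delta)$ as $\delta\to0$, for driftless subordinators whose L\'evy measure obeys a growth condition. We show that the CLT holds if and only if the L\'evy measure is infinite, whatever the drift. For every subordinator with jumps, we determine the variance and the distance to the normal law up to absolute constants.

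We then study the almost sure fluctuations. Barker's condition turns out to imply an exact law of the iterated logarithm (LIL). The LIL is not universal, however: we give a necessary and sufficient condition for it to hold with a finite constant, and show that adding a drift can replace the iterated logarithm by a single logarithm.

\section{Introduction \& Background}

Let $X=(X_s)_{s\ge0}$ be a subordinator, and let $N(t,\delta)$ be the least number of intervals of length at most $\delta$ whose union contains $\{X_s:0\le s\le t\}$. The growth of $\log N(t,\delta)$ as $\delta\to0$ gives the box-counting dimension of the range, see \cite[Chapter 5]{b99}. Savov \cite{sav} found the almost sure asymptotics of $N(t,\delta)$ itself. This paper is about the error in that law of large numbers.

The closest earlier work is Barker's CLT \cite{bar}, recalled in Theorem \ref{old}. It needs a regularity hypothesis, because its proof requires the time taken to cross a box to be sufficiently random. We remove the hypothesis, and obtain the optimal rate of convergence, by finding the exact order of the variance of this time. We know of no earlier LIL for $N(t,\delta)$. Exact almost sure rates for other approximations of Brownian local time can be found in \cite{kho}.

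We write $\dr\ge0$ for the drift of $X$, $\Pi$ for its L\'evy measure, $\tail(x):=\Pi((x,\infty))$ for the tail, and
\[
\Phi(\lambda)=\dr\lambda+\int_0^\infty(1-e^{-\lambda x})\,\Pi(dx)
\]
for the Laplace exponent. There is no killing, and we always assume $\Pi\ne0$. Let $T_\delta:=\inf\{s:X_s>\delta\}$. The renewal function $U(\delta):=\E[T_\delta]$ is finite and subadditive. Following \cite{bar}, put $I(\delta):=\int_0^\delta\tail(x)\,dx$ and
\begin{align*}
a(\delta)&:=U(\delta)^{-1}, & b(\delta)^2&:=U(\delta)^{-3}\Var(T_\delta),\\
\mu(\delta)&:=\frac{\dr}{\delta}+\int_0^\infty\Big(1\wedge\frac x\delta\Big)\Pi(dx), &
v(\delta)^2&:=\int_0^\infty\Big(1\wedge\frac x\delta\Big)^2\Pi(dx).
\end{align*}
The functions $\mu$ and $v$ are continuous and non-increasing. They satisfy $\delta\mu(\delta)=\dr+I(\delta)$ and $\tail\le v^2\le\mu$, and $v(\delta)^2\to\Pi((0,\infty))$ as $\delta\to0$. We also set
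\[
\rho(\delta):=\frac{\mu(\delta)}{v(\delta)^2}\ge1,\qquad \hN(t,\delta):=N(t,\delta)-ta(\delta).
\]
The argument $\delta$ is often dropped. The letters $c,C$ denote positive \emph{absolute} constants, which may change from line to line, and $G$ is the standard normal distribution function. General references are \cite{b96,sato}.

Section \ref{main} states the main results. Section \ref{cltproof} proves the CLT, and Section \ref{asproof} proves the almost sure results. Section \ref{special} makes them explicit under regular variation and in the presence of a drift.

\section{Main Results}\label{main}

\subsection{The Central Limit Theorem for $N(t,\delta)$}

Our starting point is the following pair of results.

\begin{theorem}[Savov \cite{sav}; Barker \cite{bar}]\label{old}
Fix $t>0$. If $\Pi$ is infinite or $\dr>0$, then $N(t,\delta)/a(\delta)\to t$ almost surely as $\delta\to0$. If $\Pi$ is infinite, $\dr=0$ and
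\begin{equation}\label{cond}
\liminf_{\delta\to0}I(2\delta)/I(\delta)>1,
\end{equation}
then, as $\delta\to0$,
\begin{equation}\label{clt}
\frac{N(t,\delta)-ta(\delta)}{t^{1/2}\,b(\delta)}\overset{d}{\longrightarrow}\mathcal N(0,1).
\end{equation}
\end{theorem}

Our first theorem says exactly when \eqref{clt} holds, and how fast the convergence is.

\begin{theorem}\label{thmclt}
For every subordinator with $\Pi\ne0$, the following hold.
\begin{enumerate}
\item[(i)] For all $\delta>0$, $\ \frac1{10}v(\delta)\le b(\delta)\le2v(\delta)$.
\item[(ii)] For all $t,\delta>0$,
\[
c\min\Big\{1,\frac1{t^{1/2}v(\delta)}\Big\}\le
\sup_{x\in\mathbb R}\bigg|\Prob\bigg(\frac{\hN(t,\delta)}{t^{1/2}b(\delta)}\le x\bigg)-G(x)\bigg|
\le C\min\Big\{1,\frac1{t^{1/2}v(\delta)}\Big\}.
\]
\item[(iii)] The convergence \eqref{clt} holds if and only if $\Pi$ is infinite. In that case $(\hN(t,\delta)/b(\delta))_{t\ge0}$ converges weakly in $D[0,\infty)$ to standard Brownian motion.
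\end{enumerate}
\end{theorem}

\begin{remark}
Two variants of \eqref{cond} are sketched in \cite{bar}, one of which allows a drift. Like Theorem \ref{old}, they rest on the sufficient condition $U(\delta)^{7/3}/\Var(T_\delta)\to0$. By (i) and Lemma \ref{var} below, that condition is equivalent to $v^3/\mu\to\infty$. It fails, for instance, for a drift plus an $\alpha$-stable subordinator with $\alpha\le2/3$.
\end{remark}

\subsection{Almost Sure Fluctuations of $N(t,\delta)$}

Suppose now that $\Pi$ is infinite, so that $v(\delta)\to\infty$. Whether the LIL holds is decided by the index
\[
\gamma:=\limsup_{\delta\to0}\frac{\log\rho(\delta)}{\log\log v(\delta)}\in[0,\infty].
\]

\begin{theorem}\label{thmlil}
Let $\Pi$ be infinite and $t>0$. There is a non-random $\kappa$ such that, almost surely,
\[
\limsup_{\delta\to0}\frac{|\hN(t,\delta)|}{b(\delta)\sqrt{2t\log\log v(\delta)}}=\kappa,
\qquad\text{and}\qquad \max\{1,c\sqrt\gamma\}\le\kappa\le\sqrt{1+\gamma}.
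\]
In particular, $\kappa<\infty$ if and only if $\gamma<\infty$. If $\gamma=0$, then for each choice of sign,
\begin{equation}\label{lil}
\limsup_{\delta\to0}\frac{\pm\hN(t,\delta)}{b(\delta)\sqrt{2t\log\log v(\delta)}}=1\quad\text{almost surely.}
\end{equation}
\end{theorem}

\begin{remark}
If $\dr=0$ and \eqref{cond} holds, then for some $\eps>0$ and all small $\delta$,
\[
v(\delta)^2\ge\tail(\delta)\ge\frac{I(2\delta)-I(\delta)}{\delta}\ge\eps\mu(\delta).
\]
So $\rho$ is bounded near $0$, and \eqref{lil} holds for every subordinator covered by the CLT of Theorem \ref{old}.
\end{remark}

To describe the fluctuations when the LIL fails, put $\Lambda(\delta):=\log\rho(\delta)+\log\log v(\delta)$ for small $\delta$.

\begin{theorem}\label{thmorder}
Let $\Pi$ be infinite and $t>0$. Almost surely,
\[
\limsup_{\delta\to0}\frac{|\hN(t,\delta)|}{v\sqrt{t\Lambda}+\Lambda}\le C
\qquad\text{and}\qquad
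\limsup_{\delta\to0}\frac{|\hN(t,\delta)|}{\min\{v\sqrt{t\Lambda},\,tv^2\}}\ge c.
\]
In particular, if $\log\rho=O(v^2)$, then $\limsup_{\delta\to0}|\hN(t,\delta)|/(v\sqrt\Lambda)$ is almost surely a finite, strictly positive constant.
\end{theorem}

\begin{remark}
The condition $\log\rho=O(v^2)$ holds if $\gamma<\infty$. Since $\mu(\delta)=O(1/\delta)$, it also holds whenever $\liminf_{\delta\to0}\tail(\delta)/\log(1/\delta)>0$. In these cases Theorem \ref{thmorder} gives the exact order of the error in Savov's theorem. When $\log\rho/v^2$ is unbounded, our two bounds do not match. We also do not determine $\kappa$ when $0<\gamma<\infty$.
\end{remark}

\section{Proof of Theorem \ref{thmclt}}\label{cltproof}

\subsection{The Greedy Covering}

We use the covering of \cite{sav}. Put $\phi_\delta(s):=\inf\{u>s:X_u>X_s+\delta\}$, $S_0:=0$ and $S_{k+1}:=\phi_\delta(S_k)$. Let $N^*(t,\delta):=\#\{k\ge0:S_k\le t\}$.

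The intervals $[X_{S_k},X_{S_k}+\delta]$ with $S_k\le t$ cover the range up to time $t$. Conversely, let $S_k<t$, and suppose that finitely many closed intervals of length at most $\delta$ cover $X([S_{k-1},t])$. One of them contains $X_{S_{k-1}}$, and this one misses $X((S_k,t])$. By right-continuity, the others cover $X([S_k,t])$. By induction, $S_n<t$ forces $N(t,\delta)>n$. Hence $N^*-1\le N\le N^*$.

The lower bound in Theorem \ref{thmclt}(ii) will be proved for any integer-valued variable. All the other assertions of Section \ref{main} are unaffected by changing $N$ by at most $1$. So \emph{from now on we write $N$ for $N^*$}.

By the strong Markov property, the variables $\xi_k:=a(S_k-S_{k-1})-1$ are independent copies of $\xi:=aT_\delta-1$. We have $\E\xi=0$ and $\E\xi^2=b^2/a$. With $\Sigma_n:=\xi_1+\dots+\xi_n$,
\begin{equation}\label{dual}
\{N(t,\delta)\le n\}=\{S_n>t\}=\{\Sigma_n>ta-n\}.
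\end{equation}

Let $N_{[s,t]}(\delta)$ be the count for the path $X_{s+\cdot}-X_s$ up to time $t-s$. Since $\phi_\delta(s)$ is non-decreasing in $\delta$ and in $s$, this count is non-increasing in $\delta$. Moreover, if $S_k\le s<S_{k+1}$, then the $j$th iterate of $\phi_\delta$ at $s$ lies in $[S_{k+j},S_{k+j+1}]$. This gives the near-additivity used in \cite{sav}:
\begin{equation}\label{add}
0\le N(s,\delta)+N_{[s,t]}(\delta)-N(t,\delta)\le1,\qquad 0\le s\le t.
\end{equation}

\subsection{Moments of the Passage Time}

Write $T=T_\delta$ and $r(x):=1\wedge(x/\delta)$. Let
\[
L_s:=\frac{\dr s}{\delta}+\sum_{u\le s}r(\Delta X_u)
\]
be the rescaled process of shortened jumps introduced in \cite{bar}. Then $W_s:=L_s-\mu s$ is a centred L\'evy process with variance $v^2s$. We apply Wald's identities to $W$ and control the overshoot, a classical device (see e.g.\ \cite{lor}). The point is that the overshoot carries at most $5/8$ of the variance of $W_T$.

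\begin{lemma}\label{var}
For all $\delta>0$, we have $a\le\mu\le2a$ and $v/10\le b\le2v$. In particular, $b^2\le8a$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{var}]
For $s<T$ we have $L_s=X_s/\delta\le1$. Also $L_T\ge1$, whether or not the jump at $T$ is shortened. So $O:=L_T-1$ lies in $[0,1]$. Wald's identities give $\E W_T=0$ and $\E W_T^2=v^2U$. The first says that $\mu U=1+\E O\in[1,2]$, and therefore
\begin{equation}\label{wald}
\mu(T-U)=(O-\E O)-W_T.
\end{equation}
By the compensation formula,
\[
\E O^2=\E\int_0^T\!\!\int_0^\infty\big(L_s+r(x)-1\big)_+^2\,\Pi(dx)\,ds.
\]
The integrand is at most $r(x)^2$. For $s<T_{\delta/2}$ it is at most $(r(x)-\frac12)_+^2\le r(x)^2/4$. Since $U(\delta)\le2U(\delta/2)$,
\[
\E O^2\le v^2\big(U(\delta)-\tfrac34U(\delta/2)\big)\le\tfrac58v^2U.
\]
The triangle inequality in $L^2$, applied to \eqref{wald}, now gives
\[
\frac15\le1-\sqrt{5/8}\le\frac{\mu\Var(T)^{1/2}}{vU^{1/2}}\le1+\sqrt{5/8}\le2.
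\]
The middle expression equals $\mu U\cdot b/v$, and $1\le\mu U\le2$.
\end{proof}

\begin{lemma}\label{mom}
For all $\delta>0$, $\ \E[\xi^2e^{|\xi|/8}]\le C\,\E\xi^2$. Consequently $\E|\xi|^3\le C\,\E\xi^2$, and $\E e^{\theta\xi}\le\exp(C\theta^2\E\xi^2)$ for $|\theta|\le1/8$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mom}]
As $e^{-y}-1+y\le y^2/2$ for $y\ge0$, we have $\E e^{-\theta W_s}\le e^{\theta^2v^2s/2}$ for $\theta\ge0$. Let $z\ge1$ and $s=(1+z)/\mu$. Since $U\ge1/\mu$, Chernoff's bound gives
\[
\Prob(\xi>z)\le\Prob(T>s)\le\Prob(W_s\le-z)\le\exp\Big(-\frac{\rho z^2}{2(1+z)}\Big)\le e^{-\rho z/4}.
\]
Since $\rho\ge1$, it follows that
\[
\E[\xi^2e^{\xi/8};\xi>1]\le C\,\E[e^{\xi/6};\xi>1]\le Ce^{-\rho/12}\le C/\rho.
\]
By Lemma \ref{var}, $1/\rho\le100b^2/a=100\,\E\xi^2$. As $\xi\ge-1$, the event $\{\xi\le1\}$ contributes at most $e^{1/8}\E\xi^2$. The last assertion follows from $e^y\le1+y+y^2e^{|y|}$.
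\end{proof}

\subsection{Conclusion of the Proof}

The passage from sums to renewal counts below is standard, compare \cite{eng}. We give the details because the constants must be absolute.

\begin{proof}[Proof of Theorem \ref{thmclt}]
Part (i) is in Lemma \ref{var}. For (ii), put $m:=ta$ and $B:=t^{1/2}b$, so that $B^2\le8m$. By (i), we may replace $t^{1/2}v$ by $B$ in the statement.

For the upper bound we may assume $B\ge8$, so $m\ge8$. Let $n\in[m/2,2m]$ be an integer and $y:=(n-m)/B$. Then $\Var(\Sigma_n)=nB^2/m$. By \eqref{dual}, the Berry--Esseen theorem and Lemma \ref{mom},
\[
\big|\Prob(N(t,\delta)\le n)-G\big(y\sqrt{m/n}\big)\big|\le\frac{C\,\E|\xi|^3}{(\E\xi^2)^{3/2}\sqrt n}\le\frac C{\sqrt{n\E\xi^2}}\le\frac CB.
\]
Also $|\sqrt{m/n}-1|\le C|y|B/m\le C|y|/B$, so that
\[
\big|G\big(y\sqrt{m/n}\big)-G(y)\big|\le Cy^2e^{-y^2/4}/B\le C/B.
\]
This proves the bound at these points $y$. They are spaced $1/B$ apart. The smallest is at most $-m/(4B)\le-B/32$, and the largest is at least $B/32$. Since $G$ is Lipschitz and $G(-B/32)\le C/B$, monotonicity extends the bound to all real $x$.

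For the lower bound, note that the count is an integer. So the distribution function of $\hN(t,\delta)/B$ is constant on $(0,\frac1{2B})$ or on $(-\frac1{2B},0)$. Its distance from $G$ is therefore at least $\frac12\big(G(\frac1{2B})-\frac12\big)\ge c\min\{1,1/B\}$.

The first claim of (iii) follows from (ii), because $v\to\infty$ exactly when $\Pi$ is infinite. In that case $a\E\xi^2/b^2=1$ and $a\E|\xi|^3/b^3\le C/b\to0$. By the invariance principle for triangular arrays under Lyapunov's condition, $(\Sigma_{\lfloor sa\rfloor}/b)_{s\ge0}$ converges weakly to Brownian motion. With $N=N(t,\delta)$, the inequalities $S_{N-1}\le t<S_N$ read
\[
-\Sigma_N<\hN(t,\delta)\le1-\Sigma_{N-1}.
\]
By Savov's theorem and monotonicity in $t$, almost surely $N(t,\delta)/a\to t$ locally uniformly. Since Brownian motion is continuous and symmetric, the functional limit follows.
\end{proof}

\section{Proofs of Results on Almost Sure Fluctuations}\label{asproof}

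In this section $\Pi$ is infinite. Then for $s>0$ the law of $X_s$ has no atoms and has support $[\dr s,\infty)$, see \cite[Theorems 27.4 and 24.10]{sato}. So $U$ is continuous and strictly increasing with $U(0)=0$, and we may specify a small scale $\delta$ by the value of $a(\delta)$. Let $(\F_s)$ be the usual filtration of $X$, and write $\|\cdot\|_p$ for the $L^p$ norm.

\subsection{Comparing Different Scales}

Let $Y_s:=X_s-X_{S_{N(s,\delta)-1}}\in[0,\delta]$ be the position of $X$ in the current box, and define
\[
A^\delta_s:=N(s,\delta)-aU(\delta-Y_s),\qquad M^\delta_s:=A^\delta_s-as.
\]
The process $A^\delta$ is non-decreasing and $A^\delta_{S_k}=k$, so its jumps are at most $1$. Martingales built in this way from an expected remaining hitting time are well known, see e.g.\ \cite{ald}.

\begin{lemma}\label{mart}
The process $M^\delta$ is a square-integrable martingale, and $0\le\hN(s,\delta)-M^\delta_s\le1$. In particular, $0\le\E\hN(s,\delta)\le1$. For all $\delta,\delta'>0$,
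\[
0\le\E[M_s^\delta M_s^{\delta'}]\le s\,a(\delta').
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{mart}]
By the Markov property, $\E[S_{N(s,\delta)}\mid\F_s]=s+U(\delta-Y_s)$. Hence
\[
M^\delta_s=-\E[\Sigma_{N(s,\delta)}\mid\F_s]=-\sum_{k\ge1}\E[\xi_k1_{\{S_{k-1}\le s\}}\mid\F_s]=-\sum_{k\ge1}\E[\xi_k\mid\F_s].
\]
The last step holds because $\xi_k$ is centred and independent of $\F_{S_{k-1}}$. The series converges in $L^1$ since $\E N(s,\delta)<\infty$, so $M^\delta$ is a martingale. It has finite variation, so $[M^\delta,M^{\delta'}]_s=\sum_{u\le s}\Delta A^\delta_u\Delta A^{\delta'}_u\in[0,A_s^{\delta'}]$. Taking expectations gives square-integrability and the last claim. Finally, $\hN(s,\delta)-M_s^\delta=aU(\delta-Y_s)\in[0,1]$.
\end{proof}

The next lemma shows that the increments of $\hN(t,\cdot)$ obey the same tail bound as those of a compensated Poisson process run with the clock $ta(\delta)$.

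\begin{lemma}\label{conc}
Let $t>0$, $x\ge1$, $\delta<\delta'$, and $w:=t(a(\delta)-a(\delta'))$. Then
\begin{align}
\Prob\big(|\hN(t,\delta)|>C(v(\delta)\sqrt{tx}+x)\big)&\le2e^{-x},\label{one}\\
\Prob\big(|\hN(t,\delta)-\hN(t,\delta')|>C(\sqrt{wx}+x)\big)&\le2e^{-x},\label{two}\\
\Prob\Big(\sup_{\delta\le\eps\le\delta'}|\hN(t,\eps)-\hN(t,\delta')|>C(\sqrt{wx}+x)\Big)&\le Ce^{-x}.\label{osc}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{conc}]
We use Bernstein's inequality in the following form. If $\E e^{\theta Z}\le e^{C\theta^2q}$ for $|\theta|\le c$, then each of $\pm Z$ is at least $C(\sqrt{qx}+x)$ with probability at most $e^{-x}$.

\emph{Proof of \eqref{one}.} Keep $m=ta$ and $B=t^{1/2}b$. By \eqref{dual}, for $y>0$,
\[
\Prob(\hN>y)\le\Prob(\Sigma_{\lfloor m+y\rfloor}\le1-y),\qquad
\Prob(\hN<-y)\le\Prob(\Sigma_{\lfloor m-y\rfloor}>y),
\]
where the second probability is read as $0$ if $m-y<1$. Both sums have variance at most $(m+y)B^2/m\le B^2+8y$. Take $y=C'(B\sqrt x+x)$, with $C'$ so large that $y-1\ge C(\sqrt{(B^2+8y)x}+x)$. Lemma \ref{mom} and Bernstein's inequality give \eqref{one}.

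\emph{Proof of \eqref{two}.} Put $D_{[s,u]}:=N_{[s,u]}(\delta)-N_{[s,u]}(\delta')\ge0$. By \eqref{add} and Lemma \ref{mart},
\begin{equation}\label{Dadd}
|D_{[0,u]}-D_{[0,s]}-D_{[s,u]}|\le1,\qquad|\E D_{[0,s]}-sw/t|\le1.
\end{equation}
Let $n:=\lfloor w\rfloor+1$, $\ell:=t/n$ and $D^*:=\sup_{u\le\ell}D_{[0,u]}$. Since $D\ge0$, \eqref{Dadd} gives $D^*\le D_{[0,\ell]}+1$. So $\E D^*\le3$, and $\Prob(D^*\ge6)\le1/2$.

We now iterate, as in Khas'minskii's lemma. The process $u\mapsto D_{[0,u]}$ is right-continuous and integer-valued, starts at $0$, and has upward jumps of size $1$. Applying the strong Markov property and \eqref{Dadd} at its first visit to $k$, we get
\[
\Prob(D^*\ge k+7)\le\Prob(D^*\ge k)\,\Prob(D^*\ge6)\le\tfrac12\Prob(D^*\ge k).
\]
Hence $\E e^{cD_{[0,\ell]}}\le C$.

Let $g_j:=\E[D_{[0,t]}\mid\F_{j\ell}]-\E[D_{[0,t]}\mid\F_{(j-1)\ell}]$ for $1\le j\le n$. By \eqref{Dadd}, $D_{[0,t]}$ is within $2$ of
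\[
D_{[0,(j-1)\ell]}+D_{[(j-1)\ell,j\ell]}+D_{[j\ell,t]},
\]
and these three terms depend on disjoint increments of $X$. So $|g_j|\le D_{[(j-1)\ell,j\ell]}+6$, and therefore $\E[e^{\theta g_j}\mid\F_{(j-1)\ell}]\le e^{C\theta^2}$ for $|\theta|\le c$. Bernstein's inequality applies to $\sum_jg_j=D_{[0,t]}-\E D_{[0,t]}$ with $q=n\le w+1$. This proves \eqref{two}.

\emph{Proof of \eqref{osc}.} We use chaining. Let $K\ge0$ be the least integer with $2^{-K}w\le\sqrt{wx}$. Then $2^Kx\le2\sqrt{wx}+x$. For $0\le j\le K$, split $[\delta,\delta']$ into $2^j$ intervals on which $a$ has equal increments. By \eqref{two}, outside an event of probability $\sum_j2^{j+1}e^{-x-j}\le Ce^{-x}$, the increment of $\hN(t,\cdot)$ over each interval of level $j$ is at most
\[
C\big(\sqrt{2^{-j}w(x+j)}+x+j\big)
\]
in absolute value, for every $j\le K$. Summing over $j$, at every division point $\eps$ of level $K$,
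\[
|\hN(t,\eps)-\hN(t,\delta')|\le C\big(\sqrt{wx}+(K+1)^2x\big)\le C(\sqrt{wx}+x).
\]
As $N(t,\cdot)$ and $a$ are monotone, the remaining values of $\eps$ cost at most a further $2^{-K}w\le\sqrt{wx}$.
\end{proof}

Theorem \ref{thmclt}(ii), together with the uniform integrability given by \eqref{one}, shows that
\begin{equation}\label{varlim}
\Var N(t,\delta)\sim\E[\hN(t,\delta)^2]\sim tb(\delta)^2\qquad\text{whenever }tv(\delta)^2\to\infty.
\end{equation}
By \eqref{two}, $\|\hN(t,\delta)-\hN(t,\delta')\|_2\le C(\sqrt w+1)$. Dividing by $\sqrt t$ and letting $t\to\infty$ gives
\begin{equation}\label{bcont}
|b(\delta)-b(\delta')|\le C|a(\delta)-a(\delta')|^{1/2}.
\end{equation}

We shall work on the blocks of scales $J(\delta_0):=\{\delta\le\delta_0:a(\delta)\le2a(\delta_0)\}$. A subscript $0$ denotes the value of a function at $\delta_0$.

\begin{lemma}\label{block}
On $J(\delta_0)$ we have $\mu_0\le\mu\le4\mu_0$ and $v_0\le v\le8v_0$. Hence $\rho_0/64\le\rho\le4\rho_0$.
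\end{lemma}

\begin{proof}[Proof of Lemma \ref{block}]
The lower bounds on $\mu$ and $v$ hold by monotonicity, and $\mu\le2a\le4a_0\le4\mu_0$. If $\delta\ge\delta_0/8$, then $v\le8v_0$ directly from the definition of $v$. If $\delta<\delta_0/8$, the inequality $1\wedge8r\ge8r-64r^2$ gives
\[
4\mu_0\ge\mu(\delta_0/8)\ge8\mu_0-64v_0^2.
\]
Thus $\mu_0\le16v_0^2$, and $v^2\le\mu\le4\mu_0\le64v_0^2$.
\end{proof}

If $\gamma<\infty$, then $\rho\le(\log v)^{\gamma+o(1)}$. By Lemma \ref{var}, for small $\delta$ we then have
\begin{equation}\label{fin}
a(\log a)^{-\gamma-2}\le b^2\le8a,\qquad\log\log v=\log\log a+O(1).
\end{equation}

\subsection{Upper Bounds}

For large $k$, define $\delta_k$ by $a(\delta_k)=2^k$, and let $v_k,\rho_k,\Lambda_k$ be the values of $v,\rho,\Lambda$ at $\delta_k$. Given $\eta\in(0,1]$, split $J(\delta_k)=[\delta_{k+1},\delta_k]$ into $\lceil\rho_k/\eta\rceil$ \emph{cells} on which $a$ has equal increments. These increments are at most $\eta2^k/\rho_k\le\eta v_k^2$.

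\begin{lemma}\label{upper}
The first inequality of Theorem \ref{thmorder} holds. If $\gamma<\infty$, then almost surely
\[
\limsup_{\delta\to0}\frac{|\hN(t,\delta)|}{b\sqrt{2t\log\log v}}\le\sqrt{1+\gamma}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{upper}]
For large $k$,
\[
k\log2\le\log\rho_k+2\log v_k\le3\rho_k\log v_k=3e^{\Lambda_k}.
\]
Take $\eta=1$. With $x=3\Lambda_k$, apply \eqref{one} at the right endpoint of each cell and \eqref{osc} on each cell. By Lemma \ref{block},
\[
\Prob\Big(\sup_{\delta\in J(\delta_k)}|\hN(t,\delta)|>C\big(v_k\sqrt{t\Lambda_k}+\Lambda_k\big)\Big)\le C\rho_ke^{-3\Lambda_k}\le Ck^{-2}.
\]
On $J(\delta_k)$ we have $v\ge v_k$ and $\Lambda\ge\Lambda_k-\log64$. So the first claim follows from the Borel--Cantelli lemma.

Now let $\gamma<\infty$, and fix $p>1+\gamma$ and $\eta\in(0,1)$. By \eqref{fin}, $v_k=2^{k/2+o(k)}$ and $\log\log v\sim\log k$ on $J(\delta_k)$. There are at most $k^{\gamma+o(1)}$ cells. At each endpoint of a cell, Theorem \ref{thmclt}(ii) gives
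\[
\Prob\big(|\hN|>b\sqrt{2tp\log k}\big)\le2k^{-p}+Ct^{-1/2}v_k^{-1}.
\]
By \eqref{osc} with $x=(\gamma+2)\log k$, the oscillation of $\hN(t,\cdot)$ on a cell exceeds
\[
C\big(v_k\sqrt{\eta t(\gamma+2)\log k}+(\gamma+2)\log k\big)
\]
with probability at most $Ck^{-\gamma-2}$. Both probabilities are summable over all cells and all $k$. By \eqref{bcont}, $b$ varies by at most $C\sqrt\eta\,v_k$ on a cell, while $b\ge v_k/10$ there. So the limsup is almost surely at most $(1+C\sqrt\eta)\sqrt p+C\sqrt{\eta(\gamma+2)}$. Let $\eta\to0$ and $p\to1+\gamma$.
\end{proof}

\subsection{Lower Bounds}

Large fluctuations have two sources. The first is that widely separated scales are nearly independent. To exploit this we use Bentkus' theorem \cite{ben}. It states that if $V_1,\dots,V_n$ are iid centred vectors in $\mathbb R^K$ with identity covariance, and $Z$ is a standard normal vector, then
\begin{equation}\label{bentkus}
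\sup_{\mathcal A\text{ convex}}\Big|\Prob\Big(n^{-1/2}\sum_{i\le n}V_i\in\mathcal A\Big)-\Prob(Z\in\mathcal A)\Big|\le CK^{1/4}n^{-1/2}\,\E|V_1|^3.
\end{equation}

\begin{lemma}\label{far}
If $\gamma<\infty$, then for each choice of sign, almost surely
\[
\limsup_{\delta\to0}\frac{\pm\hN(t,\delta)}{b\sqrt{2t\log\log v}}\ge1.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{far}]
Fix $\eta\in(0,1)$. Define $\eps_k$ by $a_k:=a(\eps_k)=\exp(k^{1+\eta})$, and put $b_k:=b(\eps_k)$. We consider the indices $K<k\le2K$. All asymptotics are as $K\to\infty$, uniformly in these indices. By \eqref{fin},
\[
b_k^2\ge a_kK^{-O(1)},\qquad b_k\ge e^K,\qquad\log\log v(\eps_k)\sim(1+\eta)\log K.
\]
Let $n:=\lfloor e^{K/2}\rfloor$ and $s:=t/n$, so that $sb_k^2\to\infty$. Let $V_{i,k}$ be the variable $N_{[(i-1)s,is]}(\eps_k)$, standardised to have mean $0$ and variance $1$. The vectors $V_i:=(V_{i,k})_{K<k\le2K}$, $1\le i\le n$, are iid, and $\E|V_1|^3\le CK^{3/2}$ by \eqref{one} and \eqref{varlim}.

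By \eqref{add} and Lemma \ref{mart}, $\hN(t,\eps_k)$ is within $n=o(b_k)$ of the sum of the $n$ centred counts. With \eqref{varlim}, this gives
\begin{equation}\label{sum}
\frac{\hN(t,\eps_k)}{t^{1/2}b_k}=(1+o(1))\,n^{-1/2}\sum_{i\le n}V_{i,k}+o(1),
\end{equation}
where the $o(1)$ terms have deterministic bounds.

Let $\Xi$ be the covariance matrix of $V_1$. By Lemma \ref{mart}, $N(s,\eps_k)-\E N(s,\eps_k)$ is within $1$ of $M_s^{\eps_k}$. So for $j<k$, the same lemma gives
\[
|\Xi_{jk}|\le C\,\frac{sa_j+\sqrt s\,(b_j+b_k)+1}{sb_jb_k}\le K^{O(1)}\sqrt{a_j/a_k}+O(e^{-K/2})\le K^{O(1)}e^{-K^\eta/2}.
\]
Thus $\|\Xi-\mathrm{Id}\|=o(1/K)$ in operator norm. Apply \eqref{bentkus} to the vectors $\Xi^{-1/2}V_i$. It shows that, uniformly over convex sets, $n^{-1/2}\sum_iV_i$ has the law of $\Xi^{1/2}Z$ up to an error $o(1)$.

In probability, $|\Xi^{1/2}Z-Z|\to0$ and $\max_k(\pm Z_k)/\sqrt{2\log K}\to1$. By \eqref{sum}, the event
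\[
\max_{K<k\le2K}\frac{\pm\hN(t,\eps_k)}{b_k\sqrt{2t\log\log v(\eps_k)}}\ge\frac{1-\eta}{\sqrt{1+\eta}}
\]
therefore has probability tending to $1$. By Fatou's lemma, it almost surely occurs for infinitely many $K$. Let $\eta\to0$.
\end{proof}

The second source is arithmetic, and acts within a single block. Between two large jumps separated by a time $e$, the count is an integer while its centring is $a(\delta)e$. So the centred count is known modulo $1$, and it oscillates rapidly with $\delta$. This reduces the problem to the maximum of a random trigonometric sum, of the kind studied by Salem and Zygmund \cite{sz}, which we bound from below with Riesz products.

We need two standard inequalities \cite[Lemma 6.3 and Theorem 4.12]{lt}. Let $\zeta_j=(\zeta_{j,i})_{i\le m}$ be independent centred vectors, let $\sigma_j$ be independent symmetric signs independent of them, and let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$. Then
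\begin{equation}\label{contr}
\Big\|\max_i\Big|\sum_j\sigma_j\varphi(\zeta_{j,i})\Big|\Big\|_2
\le2\Big\|\max_i\Big|\sum_j\sigma_j\zeta_{j,i}\Big|\Big\|_2
\le4\Big\|\max_i\Big|\sum_j\zeta_{j,i}\Big|\Big\|_2.
\end{equation}
Call a scale $\delta$ \emph{good} if $\tail(\delta)\ge v(\delta)^2/4$.

\begin{lemma}\label{near}
If $\delta_0$ is good, $\rho_0\ge C$ and $tv_0^2\ge C$, then
\[
\Prob\Big(\sup_{\delta\in J(\delta_0)}|\hN(t,\delta)|\ge c\min\big\{v_0\sqrt{t\log\rho_0},\,tv_0^2\big\}\Big)\ge c.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{near}]
Put $\lambda:=\tail(\delta_0)\in[v_0^2/4,v_0^2]$, and
\[
n:=\lfloor\lambda t/2\rfloor,\qquad m:=\big\lfloor\min\{\sqrt{\rho_0/2},\,e^n\}\big\rfloor,\qquad h:=\sqrt{n\log m}.
\]
Up to absolute constants, $h$ equals the minimum in the statement. For $1\le i\le m$, define $\eps_i$ by $a_i:=a(\eps_i)=a_0+im\lambda$. Since $m^2\lambda\le\mu_0/2\le a_0$, every $\eps_i$ lies in $J(\delta_0)$. The process $H_s:=\max_i|M_s^{\eps_i}|$ is a submartingale.

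\emph{Step 1: reduction to a trigonometric sum.} Let $\tau_0:=0$, and let $\tau_1<\tau_2<\cdots$ be the times of the jumps larger than $\delta_0$. The gaps $e_j:=\tau_j-\tau_{j-1}$ are exponential with rate $\lambda$. Each $\tau_j$ is one of the times $S_k$ at every scale $\eps_i$. So the vectors with coordinates
\[
\zeta_{j,i}:=M^{\eps_i}_{\tau_j}-M^{\eps_i}_{\tau_{j-1}}
\]
are iid in $j$, and $\zeta_{j,i}+a_ie_j$ is an integer. They are centred and square-integrable, because $\E[M^{\eps_i},M^{\eps_i}]_{\tau_j}\le\E A^{\eps_i}_{\tau_j}=a_i\E\tau_j<\infty$.

Put $y_{j,i}:=\sigma_j\sin(2\pi a_ie_j)=-\sigma_j\sin(2\pi\zeta_{j,i})$ and $P_i:=\sum_{j\le n}y_{j,i}$. By \eqref{contr} with $\varphi(u)=\sin(2\pi u)/(2\pi)$,
\begin{equation}\label{step1}
\big\|\max_i|P_i|\big\|_2\le8\pi\|H_{\tau_n}\|_2.
\end{equation}

\emph{Step 2: Riesz products.} Let $\psi(u):=\E\cos(2\pi ue_1)=(1+(2\pi u/\lambda)^2)^{-1}$. Then
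\[
\beta_{ik}:=\E[y_{j,i}y_{j,k}]=\tfrac12\big(\psi(a_i-a_k)-\psi(a_i+a_k)\big).
\]
Each non-zero argument of $\psi$ here is at least $m\lambda$ in modulus. So $\frac14\le\beta_{ii}\le\frac12$, and $|\beta_{ik}|\le1/m$ for $i\ne k$. Put
\[
\theta:=\sqrt{(\log m)/n}\le1,\qquad R_i:=\prod_{j\le n}(1+\theta y_{j,i})\ge0,\qquad Q:=\frac1m\sum_{i\le m}R_i.
\]
By independence in $j$, we have $\E[R_iR_k]=(1+\theta^2\beta_{ik})^n$ and $\E[R_iP_i]=n\theta\beta_{ii}\ge h/4$. Hence $\E Q^2\le m^{-1/2}+m^{1/m}\le3$, and
\[
\frac h4\le\frac1m\sum_i\E[R_iP_i]\le\E\big[Q\max_i|P_i|\big]\le\sqrt3\,\big\|\max_i|P_i|\big\|_2.
\]
With \eqref{step1}, this gives $\|H_{\tau_n}\|_2\ge ch$.

\emph{Step 3: return to time $t$.} By Markov's inequality, $\Prob(\tau_n>t)\le1/2$. By \eqref{add} and Lemma \ref{mart}, for $u\ge t$ the increment $M^{\eps_i}_u-M^{\eps_i}_t$ is within $2$ of the value at time $u-t$ of the martingale built from $X_{t+\cdot}-X_t$. On $\{\tau_n>t\}$, the time $\tau_n-t$ is that of the $n'$th large jump of this shifted path, where $n'\le n$ is $\F_t$-measurable. The Markov and submartingale properties therefore give
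\[
\|H_{\tau_n}\|_2\le\|H_{t\wedge\tau_n}\|_2+2^{-1/2}\big(\|H_{\tau_n}\|_2+2\big),\qquad\|H_{t\wedge\tau_n}\|_2\le\|H_t\|_2.
\]
As $h$ exceeds a large absolute constant, $H^*:=\max_i|\hN(t,\eps_i)|\ge H_t-1$ satisfies $\|H^*\|_2\ge ch$. On the other hand, \eqref{one}, Lemma \ref{block} and a union bound give
\[
\|H^*\|_4\le C\big(v_0\sqrt{t\log m}+\log m\big)\le Ch,
\]
since $\log m\le n$. The Paley--Zygmund inequality for $(H^*)^2$ completes the proof.
\end{proof}

Good scales are frequent enough to detect the index $\gamma$.

\begin{lemma}\label{good}
There are arbitrarily small good scales, and the limsup defining $\gamma$ is unchanged when it is restricted to good scales.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{good}]
We have $\rho(x)=x(\dr+I(x))\big/\big(2\int_0^xy\tail(y)\,dy\big)$. So $\log\rho$ is locally Lipschitz, and almost everywhere
\[
x(\log\rho)'(x)=1+\frac{\tail(x)}{\mu(x)}-\frac{2\tail(x)}{v(x)^2}.
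\]
This is at least $1/2$ wherever $x$ is not good. If no small scale were good, we would get $\rho(x)\to0$ as $x\to0$, contradicting $\rho\ge1$.

For small $\delta$, let $\delta^\sharp$ be the infimum of the good scales in $[\delta,\infty)$. It is good, because $\tail$ is right-continuous, and $\delta^\sharp\to0$ as $\delta\to0$. Finally, $\rho(\delta^\sharp)\ge\rho(\delta)$ by the derivative bound, and $v(\delta^\sharp)\le v(\delta)$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmlil} and \ref{thmorder}}

We first record a zero--one law. Suppose that we delete all jumps larger than some fixed size, and that $k$ of these occur before time $t$. Cutting at their times and using \eqref{add}, we see that $N(t,\delta)$ changes by at most $2k$, for every $\delta$. So for any continuous $f$ with $f(\delta)\to\infty$, the variable $\limsup_{\delta\to0}|\hN(t,\delta)|/f(\delta)$ depends only on the jumps below any given size. By Kolmogorov's zero--one law, it is almost surely constant.

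\begin{proof}[Proof of Theorem \ref{thmlil}]
The zero--one law shows that $\kappa$ exists. When $\gamma<\infty$, Lemmas \ref{upper} and \ref{far} give $1\le\kappa\le\sqrt{1+\gamma}$. When $\gamma=0$, they give \eqref{lil}.

It remains to show that $\kappa\ge c\sqrt\gamma$ for $\gamma\in(0,\infty]$. Let $0<\gamma'<\gamma$. By Lemma \ref{good}, there is a sequence of good scales $\delta_0\to0$ along which $\log\rho_0\ge\gamma'\log\log v_0$. Eventually along this sequence, Lemma \ref{near} applies, and the minimum in it is at least $v_0\sqrt{t\gamma'\log\log v_0}$. On $J(\delta_0)$ we have $v\le8v_0$ and $b\le16v_0$. By Fatou's lemma, the event in Lemma \ref{near} occurs infinitely often with positive probability. Hence $\kappa\ge c\sqrt{\gamma'}$, and we let $\gamma'\uparrow\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmorder}]
The first inequality is in Lemma \ref{upper}. If $\gamma\le1$, then $\Lambda\le(2+o(1))\log\log v$, and the second inequality follows from Lemma \ref{far} and $b\ge v/10$.

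If $\gamma>1$, Lemma \ref{good} provides good scales $\delta_0\to0$ with $\log\rho_0\ge\log\log v_0$. By Lemma \ref{block}, eventually $v\le8v_0$ and $\Lambda\le3\log\rho_0$ on $J(\delta_0)$. Lemma \ref{near}, Fatou's lemma and the zero--one law give the second inequality.

If $\log\rho=O(v^2)$, then $\Lambda=O(v^2)$. For fixed $t$, both denominators in the theorem are then of order $v\sqrt\Lambda$.
\end{proof}

\section{Special Cases}\label{special}

Throughout this section, $\Pi$ is infinite and $t>0$ is fixed.

\subsection{Regularly Varying Laplace Exponent}

\begin{corollary}\label{rv}
Suppose that $\Phi$ is regularly varying at infinity with index $\alpha\in[0,1)$, and put
\[
c_\alpha:=\Gamma(1+\alpha)\Big(\frac{2\Gamma(1+\alpha)^2}{\Gamma(1+2\alpha)}-1\Big)>0.
\]
Then for each choice of sign, almost surely
\[
\limsup_{\delta\to0}\frac{\pm\hN(t,\delta)}{\sqrt{2c_\alpha t\,\Phi(1/\delta)\log\log\Phi(1/\delta)}}=1.
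\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{rv}]
The functions $U$ and $\delta\mapsto\E[T_\delta^2]=2\int_0^\infty s\Prob(X_s\le\delta)\,ds$ have Laplace--Stieltjes transforms $1/\Phi$ and $2/\Phi^2$. By Karamata's Tauberian theorem,
\[
a(\delta)\sim\Gamma(1+\alpha)\Phi(1/\delta),\qquad\E[T_\delta^2]\sim\frac2{\Gamma(1+2\alpha)\Phi(1/\delta)^2}.
\]
Hence $b^2=a(a^2\E[T_\delta^2]-1)\sim c_\alpha\Phi(1/\delta)$. By Lemma \ref{var}, $\rho$ is bounded near $0$, so \eqref{lil} applies.
\end{proof}

\subsection{Subordinators with a Drift}

With a drift, the variance in the CLT has an explicit asymptotic form for every L\'evy measure.

\begin{proposition}\label{drift}
If $\dr>0$, then $b(\delta)^2\sim2\int_0^1r(1-r)\tail(r\delta)\,dr$ as $\delta\to0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{drift}]
We have $\xi=-M^\delta_T$, and $A^\delta_s=1-aU((\delta-X_s)_+)$ for $s\le T$. So $\E\xi^2=\E\sum_{s\le T}(\Delta A^\delta_s)^2$, and the compensation formula gives
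\[
b^2=a\E\xi^2=a^3\int_0^\delta U(dy)\int_0^\infty\big(U(\delta-y)-U((\delta-y-x)_+)\big)^2\,\Pi(dx).
\]
When $\dr>0$, $U$ has a continuous density with value $1/\dr$ at $0$, see \cite[Theorem III.5]{b96}. Therefore
\[
b^2\sim\delta^{-3}\int_0^\delta\!\!\int_0^\infty(x\wedge z)^2\,\Pi(dx)\,dz=2\delta^{-3}\int_0^\delta x(\delta-x)\tail(x)\,dx.\qedhere
\]
\end{proof}

\begin{corollary}\label{single}
Suppose that $\dr>0$, and that $\tail$ is regularly varying at $0$ with index $-\alpha$, where $\alpha\in(0,1)$. Then, as $\delta\to0$,
\[
\frac{\hN(t,\delta)}{\sqrt{t\,\tail(\delta)}}\overset d\longrightarrow\mathcal N\Big(0,\frac2{(2-\alpha)(3-\alpha)}\Big).
\]
The LIL fails, and instead, almost surely,
\[
0<\limsup_{\delta\to0}\frac{|\hN(t,\delta)|}{\sqrt{\tail(\delta)\log(1/\delta)}}<\infty.
\]
\end{corollary}

\begin{proof}[Proof of Corollary \ref{single}]
By Proposition \ref{drift} and Karamata's theorem, $b^2\sim2\tail(\delta)/((2-\alpha)(3-\alpha))$. So the CLT follows from Theorem \ref{thmclt}. Moreover $v^2$ is of order $\tail(\delta)$, and $\mu\sim\dr/\delta$. Hence $\Lambda\sim\log\rho\sim(1-\alpha)\log(1/\delta)=o(v^2)$ and $\gamma=\infty$. Now apply Theorems \ref{thmlil} and \ref{thmorder}.
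\end{proof}

\begin{thebibliography}{99}
\bibitem{ald} D.~J. Aldous. Weak concentration for first passage percolation times on graphs and general increasing set-valued processes. arXiv:1604.06418, 2016.
\bibitem{bar} A. Barker. Fractal-dimensional properties of subordinators. \emph{J. Theoret. Probab.}, doi:10.1007/s10959-018-0813-5; arXiv:1706.06850.
\bibitem{ben} V. Bentkus. On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference}, 113:385--402, 2003.
\bibitem{b96} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.
\bibitem{b99} J. Bertoin. Subordinators: examples and applications. In \emph{Lecture Notes in Math.} 1717, pages 1--91. Springer, 1999.
\bibitem{eng} G. Englund. Remainder term estimate for the asymptotic normality of the number of renewals. \emph{J. Appl. Probab.}, 17:1108--1113, 1980.
\bibitem{kho} D. Khoshnevisan. Exact rates of convergence to Brownian local time. \emph{Ann. Probab.}, 22:1295--1330, 1994.
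\bibitem{lt} M. Ledoux and M. Talagrand. \emph{Probability in Banach Spaces}. Springer, 1991.
\bibitem{lor} G. Lorden. On excess over the boundary. \emph{Ann. Math. Statist.}, 41:520--527, 1970.
\bibitem{sz} R. Salem and A. Zygmund. Some properties of trigonometric series whose terms have random signs. \emph{Acta Math.}, 91:245--301, 1954.
\bibitem{sato} K. Sato. \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press, 1999.
\bibitem{sav} M. Savov. On the range of subordinators. \emph{Electron. Commun. Probab.}, 19:1--10, 2014.
\end{thebibliography}

\end{document}
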